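\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\pt}{\partial_t}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\HD}{\bm{H}^1_D}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\tth}{\tilde\theta}
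\newcommand{\tu}{\tilde{\bm{u}}}
\newcommand{\dv}{\nabla\cdot}

\title[Global well-posedness and blow-up for the Cahn--Hilliard--Biot system]
{Global well-posedness and finite-time blow-up for the Cahn--Hilliard--Biot system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cahn--Hilliard--Biot system with phase-dependent material parameters is known to be
well-posed for short times. We show that its large-data behavior depends on the dimension.
In two dimensions, weak solutions exist globally, are unique, and become strong at once, provided
that the initial fluid content and strain are slightly better than square integrable.
In three dimensions, we construct a smooth, monotone, bounded and uniformly positive Biot modulus
for which strong solutions blow up in finite time, although all other parameters are constant and
there is no forcing. The data of these solutions can be arbitrarily close to a pure phase in the
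energy norm. Both results hold with and without Kelvin--Voigt visco-elasticity.
\end{abstract}

\maketitle

\noindent\textbf{Key words:} Cahn--Hilliard equation, Biot's equations, global well-posedness,
uniqueness, self-similar blow-up\\
\textbf{AMS-Classification:} 35A01, 35A02, 35B44, 35K41, 74F10, 76S05

\section{Introduction and main results}

The Cahn--Hilliard--Biot system of Storvik, Both, Nordbotten and Radu \cite{SBNR} models a
fluid-saturated elastic solid that separates into two phases with different stiffness,
permeability and compressibility. Abels and Haselb\"ock \cite{AH} proved that it is well-posed on
a short time interval in dimension $n\le3$. This paper asks whether the restriction to short times
can be removed. The answer is yes for $n=2$ and no for $n=3$.

Global weak solutions of the visco-elastic model were constructed by Abels, Garcke and
Haselb\"ock \cite{AGH}; see also \cite{Fritz,RSBR} and the discussion of these works in \cite{AGH}.
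The uniqueness results of \cite{Fritz,RSBR} require constant material parameters. For the
Cahn--Hilliard equation alone with a non-constant mobility, uniqueness and regularity of weak
solutions in the plane are due to Conti, Galimberti, Gatti and Giorgini \cite{CGGG}, who built on
work of Barrett and Blowey \cite{BB}. We know of no earlier result on global regularity or on
blow-up for the coupled system with phase-dependent parameters.

\subsection{The Cahn--Hilliard--Biot system}
The unknowns are the phase field $\vp$, the chemical potential $\mu$, the displacement $\bu$, the
fluid content $\theta$ and the pressure $p$. With $\E(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$ and
\[
F(\vp,\E,\theta)=\tfrac12\C(\vp)(\E-\Tau(\vp)):(\E-\Tau(\vp))
+\tfrac12M(\vp)(\theta-\alpha(\vp)\operatorname{tr}\E)^2,
\]
the equations in $(0,T)\times\Omega$ are
\begin{subequations}\label{sys}
\begin{align}
\pt\vp&=\dv(m(\vp)\nabla\mu)+S_s(\vp,\E(\bu),\theta),\label{sys:phi}\\
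\mu&=-\varepsilon\Delta\vp+\varepsilon^{-1}\psi'(\vp)+F_{,\vp}(\vp,\E(\bu),\theta),\label{sys:mu}\\
-\dv\bm\sigma&=\bm f,\qquad
\bm\sigma=\C(\vp)(\E(\bu)-\Tau(\vp))+\vr\,\C_\nu(\vp)\E(\pt\bu)-\alpha(\vp)p\bm I,\label{sys:u}\\
\pt\theta&=\dv(\kappa(\vp)\nabla p)+S_f(\vp,\E(\bu),\theta),\label{sys:theta}\\
p&=M(\vp)(\theta-\alpha(\vp)\dv\bu).\label{sys:p}
\end{align}
Here $\vr=0$ is the elastic and $\vr=1$ the visco-elastic case. As in \cite{AH}, we prescribe
$\vp(0)=\vp_0$, $\theta(0)=\theta_0$, $\vr\bu(0)=\vr\bu_0$ and
\begin{equation}
\partial_{\bm n}\vp=\partial_{\bm n}\mu=\partial_{\bm n}p=0\ \text{ on }\partial\Omega,\qquad
\bu=\bm0\ \text{ on }\Gamma_D,\qquad
\bm\sigma\bm n=\bm g\ \text{ on }\Gamma_N=\partial\Omega\setminus\Gamma_D.
\end{equation}
\end{subequations}

\subsection{Main results}
In the first theorem all material parameters may depend on $\vp$. Weak solutions are those of
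finite energy and finite dissipation, see Definition~\ref{def:weak}. No energy inequality is required.

\begin{theorem}[Two dimensions]\label{thm:2d}
Let $n=2$ and $\delta>0$, and assume \ref{A1}--\ref{A5}. Suppose that $\vp_0\in H^1(\Omega)$ and
\[
\theta_0\in H^\delta(\Omega)\quad\text{if }\vr=0,\qquad\qquad
\theta_0\in L^{2+\delta}(\Omega),\ \ \bu_0\in\bm W^{1,2+\delta}_D\quad\text{if }\vr=1.
\]
\begin{enumerate}[label=(\roman*)]
\item System \eqref{sys} has exactly one weak solution on $[0,\infty)$. For each $T<\infty$ there
is $q>2$ such that $\theta,\nabla\bu,\vr\nabla\pt\bu\in L^\infty(0,T;L^q)$.
\item On bounded sets of such data, the map $(\vp_0,\theta_0,\vr\bu_0)\mapsto(\vp,\theta,\vr\bu)(t)$
is Lipschitz continuous in the norm of $(H^1)'\times(H^1)'\times\bm H^1$, uniformly for $t\le T$.
\item For $0<t_0<T$ we have
\begin{gather*}
\mu,p\in L^\infty(t_0,T;H^1),\qquad \pt\vp,\pt\theta\in L^\infty(t_0,T;(H^1)'),\\
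\vp\in L^\infty(t_0,T;W^{2,q/2})\cap H^1(t_0,T;H^1),\qquad\theta\in H^1(t_0,T;L^2).
\end{gather*}
If $\vr=0$, then also $(\vp,\bu,\theta)\in L^\infty(t_0,T;W^{3,a}\times\bm H^2\times H^1)$ for all
$a<2$. One may take $t_0=0$ if the initial chemical potential and pressure belong to $H^1(\Omega)$.
\end{enumerate}
\end{theorem}

For $\vr=0$, the data include those of \cite[Theorem~1.1]{AH}, and (iii) gives the regularity
obtained there, for all time exponents. For $\vr=1$, the parts $\Gamma_D$ and $\Gamma_N$ may meet,
and the isomorphism hypothesis (II.A5) of \cite{AH} is not needed; see also Remark~\ref{rem:q}.

The energy is critical in two dimensions, and the main task is to improve the bound
$\theta\in L^\infty(L^2)$ to $L^\infty(L^q)$ with some $q>2$. We do so without differentiating the
coefficients in time. For $\vr=0$ we construct a time-independent scalar product in which the Biot
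operator is coercive, and then run Morrey's Dirichlet growth argument in the time variable. For
$\vr=1$ we argue by duality. Two further ingredients are borrowed: higher integrability of the
strain was used for the Cahn--Larch\'e system by Garcke \cite{Garcke}, and the mobility-weighted
dual norm in the uniqueness proof comes from \cite{BB,CGGG}.

\medskip
The second theorem shows that the dimension cannot be raised.

\begin{theorem}[Three dimensions]\label{thm:3d}
Let $n=3$, $\vr\in\{0,1\}$ and $\bar\vp\in\R$, and assume \ref{B1}--\ref{B3}. There are a smooth
nondecreasing function $M\colon\R\to(0,\infty)$, constant outside a compact interval, and smooth
nonconstant radial functions $\Phi<0<P$ on $\R^3$ with the following property. For every
$x_0\in\Omega$ and $1<r<\infty$ there are $T_*<\infty$ and a solution of \eqref{sys} on $[0,T_*)$ with
\begin{equation}\label{class3d}
\begin{gathered}
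\vp\in L^r(0,T;H^4)\cap W^{1,r}(0,T;L^2),\qquad \bu,\ \vr\,\pt\bu\in L^r(0,T;\bm H^2),\\
\theta\in L^r(0,T;H^1)\cap W^{1,r}(0,T;(H^1)')
\end{gathered}
\end{equation}
for all $T<T_*$, such that, locally uniformly in $y\in\R^3$ as $t\nearrow T_*$,
\begin{equation}\label{blowup}
\vp\big(t,x_0+\sqrt{T_*-t}\,y\big)\to\bar\vp+\Phi(y),\qquad
\sqrt{T_*-t}\;p\big(t,x_0+\sqrt{T_*-t}\,y\big)\to P(y).
\end{equation}
The initial value $(\vp_0,\theta_0,\bu_0)$ lies in $H^4\times H^1\times\bm H^2$ and can be chosen
arbitrarily close to $(\bar\vp,0,\bm0)$ in $H^1\times L^2\times\bm H^1$.
\end{theorem}

For large $r$, the class \eqref{class3d} is contained in the solution classes of
\cite[Theorems~1.1 and~1.2]{AH} (with $q=4$ in the latter). In those classes $\vp$ is continuous on
$[0,T]\times\overline\Omega$, which \eqref{blowup} excludes for $T=T_*$. So the existence time in
both theorems of \cite{AH} can really be finite.

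The singularity is the collapse of a pressurized pocket of the more compressible phase. The pocket
shrinks on the time scale of the fluid, on which the phase field is almost in equilibrium. We
construct a stable self-similar profile for this quasi-static problem and then restore the
Cahn--Hilliard dynamics as a singular perturbation. Fitting the coefficients to a prescribed
profile is a familiar device in regularity theory, see e.g.\ \cite{Mooney}. We also use similarity
variables \cite{GK}, stability up to finitely many modes as in \cite{CRS}, and a splitting into
inner and outer problems as in \cite{DPW}.

\begin{remark}
(i) Theorem~\ref{thm:2d} assumes bounded coefficients, a nonnegative potential and forces with one
time derivative, which the local theory does not. Some such condition is necessary, because the
Cahn--Hilliard equation itself can blow up if $\psi$ is unbounded below \cite{EZ}.

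(ii) In \cite[Remark~1.3]{AH}, global existence is conjectured for data near a minimizer of the
energy. Theorem~\ref{thm:3d} with $\psi(s)=(1-s^2)^2$ and $\bar\vp=1$ shows that for $n=3$ this
fails if the distance is measured in the energy norm. It says nothing about stronger norms.

(iii) We do not decide uniqueness in the plane for $\delta=0$. We also do not characterize the
moduli $M$ that lead to blow-up.
\end{remark}

\subsection{Structure of this paper}
Section~\ref{sec:prelim} collects the results we quote. Part~1 treats the plane. After the
assumptions in Section~\ref{sec:ass2}, we prove Theorem~\ref{thm:2d} in Section~\ref{sec:proof2},
postponing higher integrability to Sections~\ref{sec:el} and~\ref{sec:ve} and the stability
estimate to Section~\ref{sec:stab}. Part~2 treats three dimensions. Section~\ref{sec:ass3} lists
the assumptions, Section~\ref{sec:proof3} reduces Theorem~\ref{thm:3d} to a fixed-point problem, and
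Section~\ref{sec:lin} solves the linear problems involved. The profile is built in
Appendix~\ref{sec:profile}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection*{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. Let
$N=1-\Delta$ with Neumann conditions, and let $\V^s$, $s\in\R$, be the associated Hilbert scale with
norms $\|v\|_s=\|N^{s/2}v\|$. Thus $\V^1=H^1$, $\V^{-1}=(H^1)'$ and
$\V^2=\{v\in H^2:\partial_{\bm n}v=0\}$. Lebesgue norms are always written as $\|\cdot\|_{L^q}$. The
space $\bm W^{1,q}_D$ consists of the fields in $\bm W^{1,q}(\Omega)$ that vanish on $\Gamma_D$, and
$\HD=\bm W^{1,2}_D$. We use Korn's inequality on $\HD$ throughout.

\subsection*{Elliptic systems}
A tensor field $\A$ is \emph{admissible} if it has the symmetries of linear elasticity and
$c|\E|^2\le\A\E:\E\le C|\E|^2$ for symmetric $\E$.

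\begin{theorem}[{\cite[Theorem 1.1]{HMW}}]\label{thm:meyers}
Assume \ref{A1} and let $\A$ be measurable and admissible. There is $q_0\in(2,4)$ such that
$\bv\mapsto-\dv(\A\E(\bv))$ is an isomorphism $\bm W^{1,q}_D\to(\bm W^{1,q'}_D)'$ for $2\le q\le q_0$.
The exponent $q_0$ and the norm of the inverse depend only on $c$, $C$, $\Omega$ and $\Gamma_D$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{AH}}]\label{thm:H2}
Let $\Omega$ be a bounded $C^2$-domain and $\Gamma_D$ a nonempty union of components of
$\partial\Omega$. Let $\A=\A(\phi)$ be admissible and of class $C^2$ in $\phi$, where
$\phi\in W^{1,\bar q}(\Omega)$ and $\bar q>n$. Then the solution operator of the mixed problem for
$-\dv(\A\E(\cdot))$ maps body forces in $\bm L^2$ and tractions in $\bm H^{1/2}(\Gamma_N)$
boundedly into $\bm H^2$.
\end{theorem}

\subsection*{Maximal regularity}
\begin{theorem}[de Simon \cite{dS}]\label{thm:dS}
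Let $A\ge0$ be self-adjoint in a Hilbert space $H$, let $J$ be a bounded interval and $1<r<\infty$.
For $f\in L^r(J;H)$, the solution of $v'+Av=f$ with initial value zero satisfies
$\|v'\|_{L^r(J;H)}+\|Av\|_{L^r(J;H)}\le C_r\|f\|_{L^r(J;H)}$, where $C_r$ depends only on $r$.
\end{theorem}

Let $\mathbb E^s_r(J)$ consist of the functions in $L^r(J;\V^s)\cap W^{1,r}(J;\V^{s-4})$ with initial
value zero. By the mixed derivative theorem \cite[Section~4.5]{PS} it embeds into
$H^{\beta,r}(J;\V^{s-4\beta})$ for $0\le\beta\le1$. Let $n=3$, $r\ge100$ and
$1/\bar r=1/2+1/(2r)$. Taking $\beta=\frac1{10}$ for the first space below and
$\beta=\frac12,\frac35$ for the second, we get
\begin{equation}\label{emb}
\mathbb E^2_r(J),\ \mathbb E^4_{\bar r}(J)\ \hookrightarrow\
L^r(J;\V^2)\cap C^{1/12}(\overline J\times\overline\Omega).
\end{equation}
Extension by zero to the left shows that the constants are uniform for $|J|\le1$.

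\part{The two-dimensional case}

\section{Assumptions: two dimensions}\label{sec:ass2}

\begin{enumerate}[label=(I.A\arabic*)]
\item\label{A1} $\Omega\subset\R^2$ is a bounded connected $C^4$-domain, and $\Gamma_D$ is a nonempty
finite union of closed arcs of positive length. If $\vr=0$, then $\Gamma_D$ is a union of components
of $\partial\Omega$, as in \cite{AH}.
\item\label{A2} $\psi\in C^2(\R)$ is nonnegative and $|\psi'|+|\psi''|\le C(1+\psi)$.
\item\label{A3} $m,\kappa,M,\alpha,\C,\C_\nu$ are of class $C^2$ and bounded together with their first
two derivatives. The functions $m,\kappa,M$ are uniformly positive, and $\C,\C_\nu$ are uniformly
admissible. The symmetric matrix $\Tau$ is of class $C^2$, and $\Tau',\Tau''$ are bounded.
\item\label{A4} $\bm f\in H^1(0,T;\bm L^2(\Omega))$ and $\bm g\in H^1(0,T;\bm H^{1/2}(\partial\Omega))$
for all $T<\infty$.
\item\label{A5} $S_s$ and $S_f$ are Lipschitz continuous, and $S_s$ is bounded.
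\end{enumerate}

After renaming the coefficients we may assume $\varepsilon=1$. By \ref{A2} we have
$1+\psi(s)\le Ce^{C|s|}$. By Trudinger's inequality, $e^{C|\vp|}$ is bounded in every $L^a$,
$a<\infty$, when $\vp$ is bounded in $H^1$. We fix one $q_0$ in Theorem~\ref{thm:meyers} for the
identity tensor, for $\C$, for $\C_\nu$ and for $\tilde\C=\C+\alpha^2M\bm I\otimes\bm I$. Solving the
mixed problem for the identity tensor gives a symmetric $\bm\Sigma\in H^1(0,T;\bm L^{q_0})$ with
\[
(\bm\Sigma,\nabla\bw)=(\bm f,\bw)+\int_{\Gamma_N}\bm g\cdot\bw\qquad\text{for all }\bw\in\HD.
\]
If $\vr=0$, then $\bm\Sigma\in H^1(0,T;\bm H^1)$ by Theorem~\ref{thm:H2}. From now on we omit the
argument $\vp$ of the coefficients.

\begin{definition}\label{def:weak}
A \emph{weak solution} on $[0,T]$ is a quintuple with
\begin{equation}\label{energyclass}
\begin{gathered}
\vp\in L^\infty(0,T;H^1),\quad\theta\in L^\infty(0,T;L^2),\quad\bu\in L^\infty(0,T;\HD),\\
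\mu,p\in L^2(0,T;H^1),\quad\pt\vp,\pt\theta\in L^2(0,T;\V^{-1}),\quad\vr\,\pt\bu\in L^2(0,T;\HD)
\end{gathered}
\end{equation}
that attains the initial values and, for a.e.\ $t$, satisfies \eqref{sys:p} and
\begin{gather*}
\langle\pt\vp,\xi\rangle+(m\nabla\mu,\nabla\xi)=(S_s,\xi),\qquad
\langle\pt\theta,\xi\rangle+(\kappa\nabla p,\nabla\xi)=(S_f,\xi),\\
(\mu,\xi)=(\nabla\vp,\nabla\xi)+\int_\Omega(\psi'(\vp)+F_{,\vp})\xi,\qquad
(\bm\sigma-\bm\Sigma,\nabla\bw)=0
\end{gather*}
for all $\xi\in\V^2$ and $\bw\in\HD$.
\end{definition}

\section{Proof of Theorem \ref{thm:2d}}\label{sec:proof2}

\subsection*{Weak solutions}
For $\vr=1$, the next result is essentially contained in \cite{AGH}, where the boundary condition
for $p$ is different. We give a proof that covers both cases.

\begin{proposition}\label{prop:exist}
For $(\vp_0,\theta_0,\vr\bu_0)\in H^1\times L^2\times\HD$ and $T<\infty$ there is a weak solution on
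$[0,T]$ whose norms \eqref{energyclass} are bounded in terms of the norms of the data.
\end{proposition}

\begin{proof}
Let $P_k$ be the projection onto the first $k$ eigenfunctions of $N$. We look for
$\vp_k,\theta_k$ in the range of $P_k$, with projected initial values. We apply $P_k$ to the
right-hand sides of \eqref{sys:phi}, \eqref{sys:mu} and \eqref{sys:theta}, and we use $P_kp_k$ in
\eqref{sys:theta}. Equations \eqref{sys:u} and \eqref{sys:p} are kept unchanged. By the
Lax--Milgram lemma, \eqref{sys:u} determines $\bu_k$ if $\vr=0$ and $\pt\bu_k$ if $\vr=1$. We obtain
a locally Lipschitz ordinary differential equation in a Banach space. The energy
$E=\int_\Omega\frac12|\nabla\vp_k|^2+\psi(\vp_k)+F-\bm\Sigma:\nabla\bu_k$ satisfies
\[
E'+\int_\Omega m|\nabla\mu_k|^2+\kappa|\nabla P_kp_k|^2+\vr\,\C_\nu\E(\pt\bu_k):\E(\pt\bu_k)
=(S_s,\mu_k)+(S_f,P_kp_k)-(\pt\bm\Sigma,\nabla\bu_k).
\]
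The mean of $\vp_k$ is bounded because $S_s$ is. So, for a suitable $C_1$, the quantity $E+C_1$
controls $\|\vp_k\|_1^2+\|\bu_k\|_{H^1}^2+\|\theta_k\|^2+\int\psi(\vp_k)$, and hence also the mean of
$\mu_k$. Gronwall's lemma gives existence on $[0,T]$ and the bounds \eqref{energyclass}, with
$P_kp_k$ in place of $p$.

Pass to a weakly convergent subsequence. Then $\vp_k\to\vp$ almost everywhere and
$\theta_k\to\theta$ in $C([0,T];\V^{-1})$. The weak limits satisfy \eqref{sys:u} and \eqref{sys:p},
which are linear in $(\bu,\theta,p)$, and $p_k$ and $P_kp_k$ have the same weak limit. Put
$\tth=\theta_k-\theta$ and $\tu=\bu_k-\bu$. Since $(p_k,\theta_k)=(P_kp_k,\theta_k)$, we have
$\int_0^t(p_k-p,\tth)\to0$ for each $t$. By dominated convergence,
\[
p_k-p=M(\vp_k)\big(\tth-\alpha(\vp_k)\dv\tu\big)+o(1)\qquad\text{in }L^2((0,T)\times\Omega).
\]
If $\vr=0$, we add the difference of the momentum balances tested with $\tu$ and find
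\[
\int_0^T\!\!\int_\Omega M(\vp_k)\big(\tth-\alpha(\vp_k)\dv\tu\big)^2+\C(\vp_k)\E(\tu):\E(\tu)\to0.
\]
If $\vr=1$, we get $\int_0^t\|\tth\|^2\le C\int_0^t\|\tu\|_{H^1}^2+o(1)$. The momentum balance gives
$\|\tu(t)\|_{H^1}^2\le C\int_0^t(\|\tu\|_{H^1}^2+\|\tth\|^2)+o(1)$, and Gronwall's lemma applies. In
both cases $\theta_k$ and $\nabla\bu_k$ converge strongly in $L^2((0,T)\times\Omega)$. This lets us
pass to the limit in $F_{,\vp}$, $S_s$ and $S_f$.
\end{proof}

\subsection*{The regularity of the phase field}
Consider any weak solution with data as in Theorem~\ref{thm:2d}. In the rest of Part~1, constants
may depend on $T$, $\delta$, the norms of the data and the norms \eqref{energyclass}, but not on $t$.
Let $2<q\le\min\{q_0,2+\delta\}$ and put
\[
b=2-\tfrac4q\in(0,1),\qquad\bar q=\tfrac2{1-b},\qquad Z=1+|\vp|+|\nabla\bu|+|p|,
\]
\[
\omega=(1+\|\mu\|_1)^{1/2}\in L^4(0,T),\qquad\lambda=\omega+\|Z\|_{L^q}^{2/b}.
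\]
The Gagliardo--Nirenberg inequality reads
\begin{equation}\label{GN}
\|w\|_{L^q}^{2/b}\le C\|w\|^{2/b-1}\|w\|_1.
\end{equation}

\begin{lemma}\label{lem:lambda}
We have $\lambda\in L^2(0,T)$, and $\bu\in H^1(0,T;\bm W^{1,q}_D)$ if $\vr=1$. For a.e.\ $t$, all
$w\in H^1$ and all $\epsilon>0$,
\begin{equation}\label{mult}
\|\nabla\vp\|_{L^{\bar q}}\le C\lambda^b,\qquad
\big\||\nabla\vp|w\big\|\le C\lambda^b\|w\|^b\|w\|_1^{1-b}\le\epsilon\|w\|_1+C_\epsilon\lambda\|w\|.
\end{equation}
\end{lemma}

\begin{proof}
If $\vr=0$, Theorem~\ref{thm:meyers} gives $\|\nabla\bu\|_{L^q}\le C(1+\|p\|_{L^q})$. If $\vr=1$, it
turns \eqref{sys:u} into a linear differential equation for $\bu$ with uniformly bounded operator
coefficients, both in $\HD$ and in $\bm W^{1,q}_D$. Its right-hand side is square integrable in time,
because $p\in L^2(0,T;L^q)$. Hence $\bu\in H^1(0,T;\bm W^{1,q}_D)$. In both cases \eqref{GN} yields
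$\lambda\le C(\omega+\|p\|_1)$.

Write \eqref{sys:mu} as
\begin{equation}\label{Nphi}
N\vp=\mu+H,\qquad H=\vp-\psi'(\vp)-F_{,\vp},\qquad\|H\|_{L^{q/2}}\le C\|Z\|_{L^q}^2.
\end{equation}
We have $L^{q/2}\hookrightarrow\V^{b-1}$. Split $\vp$ into its spectral parts in $\{N\le\omega^2\}$ and
$\{N>\omega^2\}$, and use \eqref{Nphi} for the second part. This gives
\[
\|\vp\|_{1+b}\le\omega^b\|\vp\|_1+\omega^{b-2}\|\mu\|_1+C\|Z\|_{L^q}^2\le C\lambda^b.
\]
Now \eqref{mult} follows from $H^b\hookrightarrow L^{\bar q}$ and
$\|w\|_{L^{2/b}}\le C\|w\|^b\|w\|_1^{1-b}$.
\end{proof}

\subsection*{The two main estimates}

\begin{proposition}\label{prop:HI}
Every weak solution with data as in Theorem~\ref{thm:2d} satisfies, for some $q>2$,
\begin{equation}\label{HI}
\|Z\|_{L^\infty(0,T;L^q)}+\vr\|\nabla\pt\bu\|_{L^\infty(0,T;L^q)}\le C.
\end{equation}
The exponent $q$ depends on the same quantities as the constants.
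\end{proposition}

This is proved in Sections~\ref{sec:el} and~\ref{sec:ve}. The next result is proved in
Section~\ref{sec:stab}.

\begin{proposition}\label{prop:stab}
Consider two weak solutions, indexed by $1$ and $2$, that satisfy \eqref{HI}. The second one may
belong to a different field $\bm\Sigma_2\in L^\infty(0,T;\bm L^2)$ and to additional right-hand sides
$k=(k_1,k_2)\in L^2(0,T;\V^{-1})^2$ in \eqref{sys:phi} and \eqref{sys:theta}. Denote differences by a
tilde, and let $D=\|\tp\|_1^2+\|\tth\|^2+\|\tu\|_{H^1}^2$. Then there is an absolutely continuous
function $Y\simeq\|\tp\|_{-1}^2+\|\tth\|_{-1}^2+\vr\|\tu\|_{H^1}^2$ with
\begin{equation}\label{stab}
Y'+cD\le KY+C\big(\|k\|_{-1}+\vr\|\tilde{\bm\Sigma}\|\big)Y^{1/2}+C(1-\vr)\|\tilde{\bm\Sigma}\|^2,
\end{equation}
where $\|K\|_{L^1(0,T)}\le C$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Parts (i) and (ii) follow from Propositions~\ref{prop:exist}, \ref{prop:HI} and~\ref{prop:stab} and
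Gronwall's lemma. The constants are uniform on bounded sets of data, because the unique solution is
the one from Proposition~\ref{prop:exist}.

For (iii), compare the solution with its translate by $h>0$ in time. Since
$\int_0^T\|\tilde{\bm\Sigma}\|^2\le Ch^2$, we get $Y(t)+\int_s^tD\le C(Y(s)+h^2)$ for $s\le t$. By
\eqref{energyclass} we have $\int_0^{t_0}Y\le Ch^2$. Averaging over $s\in(0,t_0)$ and letting $h\to0$
gives the bounds on $\pt\vp$ and $\pt\theta$. Equations \eqref{sys:phi} and \eqref{sys:theta} then
bound $\nabla\mu$ and $\nabla p$ in $L^\infty(t_0,T;L^2)$, and the means of $\mu$ and $p$ are bounded
by \eqref{energyclass}. From \eqref{Nphi} we get $\vp\in L^\infty(t_0,T;W^{2,q/2})$. If $\vr=0$,
Lemma~\ref{lem:garding} below bounds $\bu$ in $\bm H^2$ and $\theta$ in $H^1$. Then
$|\nabla H|\le CZ(Z|\nabla\vp|+|\nabla^2\bu|+|\nabla\theta|)$ is bounded in $L^a$ for $a<2$, and so
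$\vp$ is bounded in $W^{3,a}$.

Finally, let the initial chemical potential $\mu_0$ and pressure $p_0$ lie in $H^1$. For $\vr=0$,
these are computed from the solution $\bu_0$ of \eqref{sys:u} at $t=0$. The initial state is a
time-independent solution for a constant $k$ and a constant $\bm\Sigma_2$, with
$\bm\Sigma_2=\bm\Sigma(0)$ if $\vr=0$. Since $\|\bm\Sigma(t)-\bm\Sigma(0)\|^2\le Ct$, comparison with
this state gives $Y'\le KY+CY^{1/2}+Ct$ and $Y(0)=0$. Hence $Y(h)\le Ch^2$, and the argument above
works with $s=0$.
\end{proof}

\begin{remark}\label{rem:q}
Let $\vr=1$ and $\mu_0,p_0\in H^1$. By (iii), $\vp$ is bounded in a H\"older space and $p$ is bounded
in every $L^q$, $q<\infty$. If hypothesis (II.A5) of \cite{AH} holds for some $q$ and
$\bu_0\in\bm W^{1,q}_D$, then the differential equation for $\bu$ can be solved in $\bm W^{1,q}_D$. So
(i) and (iii) hold with this $q$, and the solution lies in the class of \cite[Theorem~1.2]{AH} for
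every $T$.
\end{remark}

\section{Higher integrability: elastic case}\label{sec:el}

Let $\vr=0$. We first separate tangential from normal derivatives, following Nirenberg's method.
Extend the unit normal $\bm n$ to a unit field near $\partial\Omega$. Choose smooth functions with
$\chi_0^2+\chi_1^2=1$, where $\chi_0=0$ near $\partial\Omega$ and $\chi_1$ is supported in the domain
of the extension. The $C^2$-fields $\nu=\chi_1\bm n$, $X_1=\chi_1\bm n^\perp$, $X_2=\chi_0e_1$ and
$X_3=\chi_0e_2$ satisfy
\begin{equation}\label{frame}
\nu\otimes\nu+\sum\nolimits_jX_j\otimes X_j=\bm I,\qquad X_j\cdot\bm n=0\ \text{ on }\partial\Omega.
\end{equation}
We view $X\in\{X_1,X_2,X_3\}$ as a first-order operator, with adjoint $X^*=-X-\dv X$. Both $X$ and
$X^*$ map $\bm H^2\cap\HD$ into $\HD$, and $X$ extends to a bounded operator $L^2\to\V^{-1}$.
Integration by parts produces no boundary terms, so
\begin{equation}\label{comm}
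(\bm S,\nabla X^*w)=(X\bm S,\nabla w)+O(\|\bm S\|\,\|w\|_{H^1})\qquad
\text{for }\bm S\in\bm H^1,\ w\in H^2.
\end{equation}
Applying \eqref{frame} to both indices of the Hessian of a field $\bv$ gives
\begin{equation}\label{hess}
\partial_k\partial_l\bv=\nu_k\nu_l\,\bm a+O\Big(\sum\nolimits_j|\nabla X_j\bv|+|\nabla\bv|\Big),
\qquad\bm a=\sum\nolimits_{k,l}\nu_k\nu_l\,\partial_k\partial_l\bv.
\end{equation}

\begin{lemma}\label{lem:H2}
Let $\A$ be as in Theorem~\ref{thm:H2}, $\bm S\in\bm H^1$ and $\bm h\in\bm L^2$. Suppose that
$\bv\in\HD$ satisfies $(\A\E(\bv)-\bm S,\nabla\bw)=(\bm h,\bw)$ for all $\bw\in\HD$. Then
\[
\|\bv\|_{H^2}\le C\big(\|\bm S\|_{H^1}+\|\bm h\|+\big\||\nabla\A||\nabla\bv|\big\|\big),
\]
where $C$ depends only on $\Omega$, $\Gamma_D$ and the admissibility constants.
\end{lemma}

\begin{proof}
Call the bracket $e$. We know that $\bv\in\bm H^2$ and $\|\bv\|_{H^1}\le Ce$. Test with $X^*\bw$ for
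$\bw\in\bm H^2\cap\HD$ and use \eqref{comm}. This gives $(\A\E(X\bv),\nabla\bw)=O(e\|\bw\|_{H^1})$,
which extends to all $\bw\in\HD$ by density. The choice $\bw=X\bv$ yields $\|\nabla X\bv\|\le Ce$. By
\eqref{hess} and the equation, $\|\A(\bm a\otimes\nu)\nu\|\le Ce$. Since
$\A(\bm a\otimes\nu)\nu\cdot\bm a\ge c|\nu|^2|\bm a|^2$, we get $\||\nu|^2\bm a\|\le Ce$, and
\eqref{hess} finishes the proof.
\end{proof}

For a constant $K_0>0$ we define
\[
G=I+K_0\sum\nolimits_jX_j^*N^{-1}X_j,\qquad\text{so that}\qquad
(Gv,v)=\|v\|^2+K_0\sum\nolimits_j\|X_jv\|_{-1}^2.
\]
The operator $G$ is bounded, self-adjoint and positive definite on $L^2$, and bounded on $H^1$. It
does not depend on time.

\begin{lemma}\label{lem:garding}
Let $\Lambda=\|p\|_1+\lambda\in L^2(0,T)$. If $K_0$ is large enough, then for a.e.\ $t$
\[
\|\bu\|_{H^2}+\|\theta\|_1\le C\Lambda,\qquad
(\kappa\nabla p,\nabla G\theta)\ge c\Lambda^2-C\lambda^2.
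\]
\end{lemma}

\begin{proof}
Let $e=\|(1+|\nabla\vp|)Z\|$. Lemma~\ref{lem:H2} with $\A=\C$ and
$\bm S=\C\Tau+\alpha p\bm I+\bm\Sigma$ gives $\|\bu\|_{H^2}\le C(\|p\|_1+e)$. By \eqref{mult} we have
$e\le C\lambda^b(1+\|\bu\|_{H^2}+\|p\|_1)^{1-b}$. Therefore
\begin{equation}\label{err}
\|\bu\|_{H^2}\le C\Lambda,\qquad e\le C\lambda^b\Lambda^{1-b},\qquad
e\Lambda\le\epsilon\Lambda^2+C_\epsilon\lambda^2.
\end{equation}
In identities between functions, $O(e)$ denotes a term with $L^2$-norm at most $Ce$. From
\eqref{sys:p},
\begin{equation}\label{gradtheta}
\nabla\theta=M^{-1}\nabla p+\alpha\nabla(\dv\bu)+O(e),
\end{equation}
which completes the proof of the first claim.

\emph{Tangential derivatives.} As in Lemma~\ref{lem:H2}, $(X\bm\sigma,\nabla\bw)=O(\|\bw\|_{H^1})$
for $\bw\in\HD$. We take $\bw=\kappa X\bu$ and note that
$X\bm\sigma=\C\E(X\bu)-\alpha(Xp)\bm I+O(e)$ and $\nabla\bw=\kappa\nabla X\bu+O(e)$. Together with
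\eqref{gradtheta}, this gives
\[
(\kappa Xp,X\theta)=\int_\Omega\kappa\big(M^{-1}|Xp|^2+\C\E(X\bu):\E(X\bu)\big)+O(e\Lambda).
\]
Next, for $v\in H^2$ and $w\in\V^2$, formula \eqref{comm} shows that
$(\nabla v,\nabla X^*w)=(Xv,Nw)+O(\|v\|_1\|w\|_1)$. By density this holds for $v\in H^1$. We use it
with $v=\kappa p$ and $w=N^{-1}X\theta$, for which $\|w\|_1\le C$ and $\|w\|_{H^2}\le C\Lambda$. Since
$\nabla(\kappa p)=\kappa\nabla p+O(e)$, we obtain
$(\kappa\nabla p,\nabla X^*N^{-1}X\theta)=(\kappa Xp,X\theta)+O(e\Lambda)$. With
$\Lambda_{\rm tan}=\sum_j(\|X_jp\|+\|\nabla X_j\bu\|)$, we conclude that
\begin{equation}\label{tang}
\sum\nolimits_j(\kappa\nabla p,\nabla X_j^*N^{-1}X_j\theta)\ge c\Lambda_{\rm tan}^2-Ce\Lambda.
\end{equation}

\emph{Normal derivatives.} Let $\bm a$ be as in \eqref{hess} with $\bv=\bu$. Up to errors
$O(\Lambda_{\rm tan}+e)$, we have
\[
\nabla p=(\nu\cdot\nabla p)\nu,\qquad\nabla(\dv\bu)=(\nu\cdot\bm a)\nu,\qquad
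\alpha\nabla p=\C(\bm a\otimes\nu)\nu,
\]
the last by \eqref{sys:u}. So $\alpha\nabla p\cdot\nabla(\dv\bu)$ agrees with
$\alpha\nabla p\cdot\bm a$, and hence with $\C(\bm a\otimes\nu):(\bm a\otimes\nu)\ge0$, up to an error
whose $L^1$-norm is at most $C(\Lambda_{\rm tan}+e)\Lambda$. By \eqref{gradtheta},
\begin{equation}\label{norm}
(\kappa\nabla p,\nabla\theta)\ge c\|\nabla p\|^2-C(\Lambda_{\rm tan}+e)\Lambda.
\end{equation}
Note that $\|\nabla p\|^2\ge\frac12\Lambda^2-C\lambda^2$. Add $K_0$ times \eqref{tang} to
\eqref{norm}. For large $K_0$, Young's inequality absorbs the term $\Lambda_{\rm tan}\Lambda$, and
\eqref{err} then absorbs $e\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HI} for $\vr=0$]
We may assume $\delta\le\frac14$. Inserting \eqref{sys:p} into \eqref{sys:u} gives an elliptic system
with the tensor $\tilde\C$. So Theorem~\ref{thm:meyers} yields
\begin{equation}\label{Ztheta}
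\|Z\|_{L^q}\le C(1+\|\theta\|_{L^q}),
\end{equation}
and it suffices to estimate $\theta$. By Lemma~\ref{lem:garding},
$\theta\in L^2(0,T;H^1)\cap H^1(0,T;\V^{-1})\subset C([0,T];L^2)$.

Let $\bar\theta\in H^1$ be independent of time, with $\|\bar\theta\|\le\sup_t\|\theta(t)\|$, and put
$\vt=\theta-\bar\theta$. Since $2/b-1\ge1$ and $\|\vt\|\le C$, estimates \eqref{Ztheta} and \eqref{GN}
give $\lambda\le C(\omega+\|\bar\theta\|_1+\|\vt\|\Lambda)$. We test \eqref{sys:theta} with $G\vt$ and
apply Lemma~\ref{lem:garding}:
\[
\frac d{dt}(G\vt,\vt)+c\Lambda^2\le C\big(\omega^2+\|\bar\theta\|_1^2\big)+C\Lambda^2(G\vt,\vt).
\]
Here $\Lambda^2\in L^1(0,T)$ and $\omega^2\in L^2(0,T)$. By Gronwall's lemma, for $0\le s<t\le T$,
\begin{equation}\label{cacc}
\|\theta(t)-\bar\theta\|^2+\int_s^t\Lambda^2\le
C\Big(\|\theta(s)-\bar\theta\|^2+(t-s)\|\bar\theta\|_1^2+(t-s)^{1/2}\Big).
\end{equation}

Fix $t$ and let $I(h)=\int_{t-h}^t\Lambda^2$ for $0<h\le t$. Taking $s=t-h$ and $\bar\theta=\theta(s)$
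in \eqref{cacc}, we find
\[
I(h)\le C_0\big(hI'(h)+h^{1/2}\big)\qquad\text{for a.e.\ }h.
\]
With $\beta=\min\{\delta,1/C_0\}$, this implies $(h^{-\beta}I)'\ge-h^{-\beta-1/2}$. Let $\theta_{0,h}$
be the spectral part of $\theta_0$ in $\{N\le1/h\}$. Then
\begin{equation}\label{init}
\|\theta_0-\theta_{0,h}\|^2+h\|\theta_{0,h}\|_1^2\le Ch^\delta\qquad\text{for }0<h\le T.
\end{equation}
So \eqref{cacc} with $s=0$ and $\bar\theta=\theta_{0,t}$ gives $I(t)\le Ct^\delta$. Integrating the
differential inequality over $(h,t)$, we obtain $I(h)\le Ch^\beta$.

If $h\le t$, we can therefore pick $s\in(t-h,t)$ with $\|\theta(s)\|_1^2\le Ch^{\beta-1}$, and we set
$\bar\theta=\theta(s)$. If $t<h\le T$, we take $s=0$ and $\bar\theta=\theta_{0,h}$. In both cases
\eqref{cacc} and \eqref{init} give
\[
\|\theta(t)-\bar\theta\|^2+h\|\bar\theta\|_1^2\le Ch^\beta.
\]
Thus $\theta(t)$ is bounded in $(L^2,H^1)_{\beta,\infty}\subset H^{\beta/2}$, uniformly in $t$. This
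space embeds into $L^q$ for some $q>2$.
\end{proof}

\section{Higher integrability: visco-elastic case}\label{sec:ve}

For $\vr=1$ the strain gains no derivatives, and $\theta$ need not belong to $H^1$. We use the time
regularity of the strain instead.

\begin{proof}[Proof of Proposition \ref{prop:HI} for $\vr=1$]
Let $\eta=\alpha\dv\bu=\theta-p/M$. By Lemma~\ref{lem:lambda}, $\eta\in L^\infty(0,T;L^q)$. By
interpolation in \eqref{energyclass}, $\vp$ is H\"older continuous in time with values in
$L^{2q/(q-2)}$. Hence, for some $\beta>0$,
\begin{equation}\label{etaH}
\|\eta(t)-\eta(s)\|\le C|t-s|^\beta.
\end{equation}
Fix $a\in[q',2)$ with $\frac1a-\frac12<\beta$. Fix also $t\in(0,T]$ and $v_t\in C_c^\infty(\Omega)$ with
$\|v_t\|_{L^a}=1$. We solve the backward problem
\[
-\partial_sv=M\dv(\kappa\nabla v)\ \text{ in }(0,t)\times\Omega,\qquad
\partial_{\bm n}v=0,\qquad v(t)=v_t.
\]
Testing with $Nv$ and using \eqref{mult} gives
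$-\frac d{ds}\|v\|_1^2+c\|v\|_{H^2}^2\le C\lambda^2\|v\|_1^2$. Also
$\|\partial_sv\|\le C(\|v\|_{H^2}+\lambda\|v\|_1)$. Since $\lambda\in L^2(0,T)$, the Galerkin method
yields a solution $v\in L^2(0,t;\V^2)\cap H^1(0,t;L^2)$ with
\begin{equation}\label{d1}
\int_0^s\|\partial_sv\|^2\le C\|v(s)\|_1^2\qquad\text{for }s\le t.
\end{equation}
For $d\in\{a,2\}$ and $\epsilon>0$, test with $v(v^2+\epsilon)^{d/2-1}$. For $w=(v^2+\epsilon)^{d/4}$
this gives
\[
-\frac d{ds}\|w\|^2+c\|\nabla w\|^2\le C\big\||\nabla\vp|w\big\|^2.
\]
By \eqref{mult} and Gronwall's lemma, and after letting $\epsilon\to0$,
\begin{equation}\label{d2}
\sup_{[0,s]}\|v\|_{L^d}^d+\int_0^s\big\||v|^{d/2}\big\|_1^2\le C\|v(s)\|_{L^d}^d
\qquad\text{for }s\le t.
\end{equation}

Let $0<h\le t$. By \eqref{d2} with $d=a$, there is $s_1\in(t-\frac h4,t)$ with
$\||v(s_1)|^{a/2}\|_1^2\le C/h$. The Gagliardo--Nirenberg inequality then gives
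$\|v(s_1)\|\le Ch^{1/2-1/a}$. By \eqref{d2} with $d=2$, there is $s_2\in(t-\frac h2,t-\frac h4)$ with
$\|v(s_2)\|_1\le Ch^{-1/a}$. So \eqref{d1} implies
\begin{equation}\label{d3}
\int_{t-h}^{t-h/2}\|\partial_sv\|\le Ch^{1/2-1/a}.
\end{equation}

By \eqref{sys:theta} and the equation for $v$, we have
$\frac d{ds}(\theta,v)=(\eta,\partial_sv)+(S_f,v)$. Therefore
\[
(\theta(t)-\eta(t),v_t)=(\theta_0-\eta(t),v(0))
+\int_0^t(\eta(s)-\eta(t),\partial_sv)\,ds+\int_0^t(S_f,v)\,ds.
\]
The first and last terms are bounded by \eqref{d2} with $d=a$, since $a'\le q$. By \eqref{etaH} and
\eqref{d3}, the middle term is at most $C\sum_{j\ge0}(2^{-j}t)^{\beta+1/2-1/a}\le C$. Hence
$p/M=\theta-\eta$ is bounded in $L^\infty(0,T;L^{a'})$, where $a'>2$. Theorem~\ref{thm:meyers} now
bounds $\nabla\pt\bu$ in the same space.
\end{proof}

\section{The stability estimate}\label{sec:stab}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
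We write $m_1=m(\vp_1)$, $\tilde m=m_1-m_2$, and so on. Let $\lambda$ belong to the first solution and
to the exponent $q$ in \eqref{HI}. Then $\lambda\le C\omega$, so that now $\lambda\in L^4(0,T)$. The
function $\hat Z=\sum_i(Z_i+\vr|\nabla\pt\bu_i|+e^{C|\vp_i|})$ is bounded in $L^\infty(0,T;L^q)$. By
interpolation,
\begin{equation}\label{Zhat}
\|\hat Zw\|\le\epsilon\|w\|_1+C_\epsilon\|w\|_{-1}\qquad\text{for }w\in H^1.
\end{equation}
Put $Y_0=\|\tp\|_{-1}^2+\|\tth\|_{-1}^2+\vr\|\tu\|_{H^1}^2$. We denote by $\Rem$ any term with
$|\Rem|\le\epsilon D+K_\epsilon Y_0$ for every $\epsilon>0$, where $\|K_\epsilon\|_{L^1(0,T)}\le C_\epsilon$.
For instance, $\|\hat Z\tp\|^2=\Rem$. The differences of the source terms and $\tilde p$ have $L^2$-norm
at most $CD^{1/2}$.

\medskip
\emph{The phase field.} Let $v$ solve $-\dv(m_1\nabla v)+v=\tp$ with Neumann conditions. Then
$Y_1=(\tp,v)\simeq\|v\|_1^2\simeq\|\tp\|_{-1}^2$. From $-m_1\Delta v=\tp-v+\nabla m_1\cdot\nabla v$ and
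\eqref{mult} we get
\[
\|v\|_{W^{2,\bar q}}\le C\big(\|\tp\|_b+\lambda^b\|\nabla v\|_{L^\infty}\big),\qquad
\|v\|_{H^2}\le C\big(\|\tp\|+\|\nabla v\|_{L^\infty}\big).
\]
We combine these with $\|\nabla v\|_{L^\infty}^{1+b}\le C\|v\|_1^b\|v\|_{W^{2,\bar q}}$ and
$\|\tp\|_b^2\le\|\tp\|_{-1}^{1-b}\|\tp\|_1^{1+b}$. In the Banach algebra
$\mathbb B=H^1\cap C(\overline\Omega)$, this gives
\begin{equation}\label{vB}
\|\nabla v\|_{\mathbb B}^2+\|\tp\|^2\le C\big(\|\tp\|_{-1}\|\tp\|_1+\lambda^2\|\tp\|_{-1}^2\big).
\end{equation}
In particular, $\nabla v\in L^4(0,T;\mathbb B)$. The definition of $v$ yields the identity
\[
Y_1(t+h)-Y_1(t)=\big(\tp(t+h)-\tp(t),v(t+h)+v(t)\big)
-\int_\Omega\big(m_1(t+h)-m_1(t)\big)\nabla v(t+h)\cdot\nabla v(t).
\]
Mollification in time shows that $\langle\pt m_1,\xi\rangle=\langle\pt\vp_1,m'(\vp_1)\xi\rangle$ for
$\xi\in\mathbb B$, and $\|m'(\vp_1)\xi\|_1\le C\|\xi\|_{\mathbb B}$. Moreover,
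$\nabla v(\cdot+h)\cdot\nabla v\to|\nabla v|^2$ in $L^2(\mathbb B)$. So we may divide by $h$ and let
$h\to0$ in the sense of distributions:
\begin{align*}
\tfrac12Y_1'&=\langle\pt\tp,v\rangle-\tfrac12\langle\pt\vp_1,m'(\vp_1)|\nabla v|^2\rangle\\
&=-(\tilde\mu,\tp-v)-(\tilde m\nabla\mu_2,\nabla v)
-\tfrac12\langle\pt\vp_1,m'(\vp_1)|\nabla v|^2\rangle+(\tilde S_s,v)-\langle k_1,v\rangle.
\end{align*}
The second and third terms are bounded by $C(\|\mu_2\|_1+\|\pt\vp_1\|_{-1})$ times the right-hand side
of \eqref{vB}, so they are of type $\Rem$. By \eqref{Nphi} we have $\tilde\mu=N\tp-\tilde H$, with
$|\tilde H|\le C\hat Z(\hat Z|\tp|+|\nabla\tu|+|\tth|)$. Thus \eqref{Zhat} gives
$(\tilde\mu,\tp-v)=\|\tp\|_1^2+\Rem$, and
\begin{equation}\label{s1}
\tfrac12Y_1'+\|\tp\|_1^2\le\Rem+C\|k_1\|_{-1}Y_0^{1/2}.
\end{equation}

\emph{The fluid content.} Here we use the unweighted norm. With $w=N^{-1}\tth\in\V^2$, integration by
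parts gives
\[
\tfrac12\frac d{dt}\|\tth\|_{-1}^2=\big(\tilde p,-\kappa_1\tth+\kappa_1w+\nabla\kappa_1\cdot\nabla w\big)
+\big(p_2,\tilde\kappa\Delta w+\nabla\tilde\kappa\cdot\nabla w\big)+(\tilde S_f,w)-\langle k_2,w\rangle.
\]
By \eqref{mult} and \eqref{Zhat},
\begin{gather*}
\|\nabla\kappa_1\cdot\nabla w\|+\|p_2\nabla w\|\le\epsilon\|\tth\|+C_\epsilon\lambda\|\tth\|_{-1},\qquad
\|p_2\tilde\kappa\|\le C\|\hat Z\tp\|,\\
\|\nabla\tilde\kappa\|\le C\big(\|\tp\|_1+\big\||\nabla\vp_1|\tp\big\|\big)
\le C\big(\|\tp\|_1+\lambda^2\|\tp\|_{-1}\big).
\end{gather*}
For the term with $\nabla\tilde\kappa$ we use the sharper bound
$\|p_2\nabla w\|\le\epsilon\|\tth\|+C_\epsilon\|\tth\|_{-1}$, which follows from \eqref{Zhat}. We arrive at
\begin{equation}\label{s2}
\tfrac12\frac d{dt}\|\tth\|_{-1}^2+(\kappa_1\tilde p,\tth)\le\Rem+C\|k_2\|_{-1}Y_0^{1/2}.
\end{equation}

\emph{Coercivity for $\vr=1$.} Pointwise, $\tilde p=M_1\tth+O(|\nabla\tu|+\hat Z|\tp|)$. Hence
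$(\kappa_1\tilde p,\tth)\ge c(\|\tth\|^2+\|\tu\|_{H^1}^2)+\Rem$. The momentum balance gives
$\|\pt\tu\|_{H^1}\le C(D^{1/2}+\|\tilde{\bm\Sigma}\|)$, and so
$\frac d{dt}\|\tu\|_{H^1}^2\le\Rem+C\|\tilde{\bm\Sigma}\|Y_0^{1/2}$.

\medskip
\emph{Coercivity for $\vr=0$.} Define $\bv\in\HD$ and $\pi$ by
\[
\pi=M_1(\tth-\alpha_1\dv\bv),\qquad(\C_1\E(\bv)-\alpha_1\pi\bm I,\nabla\bw)=0\quad\text{for all }\bw\in\HD.
\]
This is an elliptic system with the tensor $\tilde\C_1$. We have $\|\bv\|_{H^1}+\|\pi\|\le C\|\tth\|$ and
$\|\tu-\bv\|_{H^1}+\|\tilde p-\pi\|\le C(\|\hat Z\tp\|+\|\tilde{\bm\Sigma}\|)$. The choice
$\bw=\kappa_1\bv$ and \eqref{mult} give
\[
(\kappa_1\pi,\tth)\ge\int_\Omega\kappa_1\big(M_1^{-1}\pi^2+\C_1\E(\bv):\E(\bv)\big)
-C\|\tth\|\,\big\||\nabla\vp_1|\bv\big\|\ge c\|\tth\|^2-C\lambda^2\|\bv\|^2.
\]
To estimate $\|\bv\|$, let $\bm z\in\HD$ solve $(\tilde\C_1\E(\bm z),\nabla\bw)=(\bv,\bw)$ for all
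$\bw\in\HD$. Lemma~\ref{lem:H2} and \eqref{mult} give $\|\bm z\|_{H^2}\le C\lambda\|\bv\|$. Thus
$\|\bv\|^2=(\tth,\alpha_1M_1\dv\bm z)\le C\lambda\|\tth\|_{-1}\|\bv\|$. It follows that
$\lambda^2\|\bv\|^2\le C\lambda^4Y_0$, and hence
\[
(\kappa_1\tilde p,\tth)\ge c\big(\|\tth\|^2+\|\tu\|_{H^1}^2\big)+\Rem-C\|\tilde{\bm\Sigma}\|^2.
\]

In both cases, adding these estimates to \eqref{s1} and \eqref{s2} and choosing $\epsilon$ small proves
\eqref{stab} for $Y=Y_1+\|\tth\|_{-1}^2+\vr\|\tu\|_{H^1}^2$.
\end{proof}

\part{The three-dimensional case}

\section{Assumptions: three dimensions}\label{sec:ass3}

\begin{enumerate}[label=(II.A\arabic*)]
\item\label{B1} $\Omega\subset\R^3$ is a smooth bounded connected domain, and $\Gamma_D$ is a nonempty
union of components of $\partial\Omega$.
\item\label{B2} $\psi\in C^\infty(\R)$ is arbitrary, and $\Tau,\bm f,\bm g,S_s,S_f$ vanish.
\item\label{B3} $\varepsilon,m,\kappa>0$ and $\alpha\in\R$ are arbitrary constants. The tensors $\C$ and
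$\C_\nu$ are constant and admissible, and $\C$ is isotropic:
$\C\E=2c_1\E+c_2(\operatorname{tr}\E)\bm I$.
\end{enumerate}

We may assume $x_0=0$ and $\bar\vp=0$. For $l>0$, we divide $x$ and $\bu$ by $l$, time by
$l^4/(m\varepsilon)$, $\theta$ by $(\kappa/m)^{1/2}$, and the energy density by $\varepsilon/l^2$. This
makes $\varepsilon=m=\kappa=1$ and multiplies $\alpha^2/(2c_1+c_2)$ by $m\varepsilon/(\kappa l^2)$.
Taking $l$ large, we may therefore assume
\[
\varepsilon=m=\kappa=1,\qquad a:=(1-\vr)\frac{\alpha^2}{2c_1+c_2}<1.
\]
The symbols introduced in Part~1 are not used any more.

\section{Proof of Theorem \ref{thm:3d}}\label{sec:proof3}

\subsection*{The profile}
The following result is proved in Appendix~\ref{sec:profile}.

\begin{proposition}\label{prop:profile}
There are a smooth nondecreasing $\hM\colon\R\to(0,1]$ and smooth radial functions $\Phi<0<\Theta$ on
$\R^3$ such that
\begin{equation}\label{profile}
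\Delta\Phi=\tfrac12\hM'(\Phi)\Theta^2,\qquad
\Delta(\hM(\Phi)\Theta)=\tfrac12(\Theta+y\cdot\nabla\Theta).
\end{equation}
The function $\hM$ is constant near $-\infty$ and equals $1$ on $[-2\delta_0,\infty)$ for some
$\delta_0>0$. For large $|y|$, both $\Phi$ and $\Theta$ are constant multiples of $1/|y|$. Moreover, the
potential $V=\frac12\hM''(\Phi)\Theta^2$ satisfies, for some $c_0\in(0,1)$,
\begin{equation}\label{coerc}
\int_{\R^3}|\nabla\phi|^2+V\phi^2\ge c_0\int_{\R^3}|\nabla\phi|^2\qquad
\text{for all }\phi\in\dot H^1(\R^3).
\end{equation}
\end{proposition}

We define $M$ by $1/M=1/\hM-a$ and set $P=\hM(\Phi)\Theta$. In terms of
\[
\zeta=p/\hM(\vp),\qquad\eta=\alpha\dv\bu-ap,
\]
equation \eqref{sys:p} says $\theta=\zeta+\eta$. Since $(1/M)'=(1/\hM)'$, we have
$F_{,\vp}=\frac12\hM'(\vp)\zeta^2$. So \eqref{sys} consists of the momentum balance and
\begin{equation}\label{red}
\pt\vp=\Delta\big(-\Delta\vp+\psi'(\vp)+\tfrac12\hM'(\vp)\zeta^2\big),\qquad
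\pt(\zeta+\eta)=\Delta p,\qquad p=\hM(\vp)\zeta.
\end{equation}

Fix $R$ with $|\Phi|\le\delta_0$ for $|y|\ge R/2$. Then $V$, $U=\hM'(\Phi)\Theta$ and $\hM(\Phi)-1$ are
supported in $\overline{B_{R/2}}$. By \eqref{coerc}, we can define $\Pi\vt\in\dot H^1(\R^3)$ by
$(-\Delta+V)\Pi\vt=-U\vt$. This is the equilibrium response of the phase field to a perturbation $\vt$
of $\Theta$. It is the Newton potential of a function supported in $\overline{B_{R/2}}$, so
\begin{equation}\label{Pi}
\|\Pi\vt\|_{H^2(B_R)}+\sup_{|y|\ge R}\big(|y||\Pi\vt|+|y|^2|\nabla\Pi\vt|\big)\le C\|\vt\|_{L^2(B_R)}.
\end{equation}
The linearized operator of the quasi-static problem is
\[
\mathcal L\vt=\Delta\big(\hM(\Phi)\vt+U\Pi\vt\big)-\tfrac12(\vt+y\cdot\nabla\vt)
\qquad\text{in }L^2_\rho=L^2(\R^3,\rho\,dy),\quad\rho=e^{-|y|^2/4}.
\]
The operator $\rho^{-1}\dv(\rho\hM(\Phi)\nabla\,\cdot\,)$ is self-adjoint and nonpositive in
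$L^2_\rho$, and it has compact resolvent. It differs from $\mathcal L$ by a bounded operator
$H^1_\rho\to L^2_\rho$. Hence $\mathcal L$ generates an analytic semigroup and has only finitely many
spectral values with real part at least $-1$. We fix
\[
\gamma\in(0,\tfrac1{36})\ \text{ such that }\operatorname{Re}z\ne-\gamma\text{ on the spectrum of }\mathcal L,
\qquad\text{and}\qquad r\ge24/\gamma.
\]
It suffices to prove the theorem for such $r$.

\subsection*{The spaces}
We place the singularity at $t=0$ and work on $J=(-T,0)$ with $T$ small. Put
\[
\ell=\sqrt{-t},\qquad y=x/\ell,\qquad\tau=-\log(-t),\qquad\text{so that}\quad
\pt=\ell^{-2}\big(\partial_\tau+\tfrac12y\cdot\nabla_y\big).
\]
Functions of $(t,x)$ and of $(\tau,y)$ are identified. The region $|y|<R$ is called the \emph{core}.
Let $\X$ be the space of functions on the core with finite norm
\[
\|w\|_\X=\Big(\int_{-\log T}^\infty\ell^{-2\gamma r}\|w\|_{H^2(B_R)}^r\,d\tau\Big)^{1/r}
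+\operatorname{ess\,sup}\,\ell^{-\gamma}|w|,
\]
where $H^2(B_R)$ refers to the variable $y$. Moser's product inequality gives
\begin{equation}\label{alg}
\|w_1w_2\|_\X\le CT^{\gamma/2}\|w_1\|_\X\|w_2\|_\X.
\end{equation}
Let $\X_0$ be the subspace of functions that vanish for $|y|\ge R/2$. We extend them by zero in space
and to $t\le-T$. Finally, let $\mathbb Y=\X_0\times\X_0\times L^\infty(J\times\Omega)$.

\subsection*{The fixed-point problem}
Fix $d>0$ with $\overline{B_{2d}}\subset\Omega$ and a cutoff $\chi\in C_c^\infty(B_{2d};[0,1])$ with
$\chi=1$ on $B_d$. We always assume $R\sqrt T\le d/4$. Our ansatz is
\begin{equation}\label{ansatz}
\begin{aligned}
\vp&=\chi\vp^i+\vp^d+\vp^o,&\qquad\vp^i&=\Phi+\Pi\vt,\\
\zeta&=\chi\zeta^i+\zeta^o,&\zeta^i&=\ell^{-1}(\Theta+\vt),\\
p&=\chi p^i+\zeta^o,&p^i&=\ell^{-1}\big(\hM(\Phi)(\Theta+\vt)+U\Pi\vt+U\vp^d+f_2\big).
\end{aligned}
\end{equation}
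Given $f=(f_1,f_2,f_3)\in\mathbb Y$ and a large constant $L$, we solve the following linear problems in
the order listed:
\begin{subequations}\label{lin}
\begin{align}
\pt\vp^d+L\ell^{-2}\vp^d&=\Delta\big(-\Delta\vp^d+\ell^{-2}(V\vp^d+f_1)\big),\label{lin:d}\\
\partial_\tau\vt-\mathcal L\vt&=\Delta_y(U\vp^d+f_2),\label{lin:i}\\
\pt\vp^o+\Delta^2\vp^o&=L\ell^{-2}\vp^d-\chi\,\pt\vp^i
+\Delta\big(\psi'(\chi\Phi)+f_3-[\Delta,\chi]\vp^i\big),\label{lin:o}\\
\pt(\zeta^o+\eta)-\Delta\zeta^o&=[\Delta,\chi]\zeta^i.\label{lin:b}
\end{align}
\end{subequations}
Equation \eqref{lin:i} is posed on $\R\times\R^3$. The other three are posed on $J\times\Omega$, with
$\Delta$ acting as the Neumann Laplacian in the scale $\V^s$. Equation \eqref{lin:b} is coupled with the
momentum balance for the pressure $p$ of \eqref{ansatz}. The damping term in \eqref{lin:d} forces
$\vp^d$ to decay as $t\to0$. It is given back in \eqref{lin:o}, where it turns out to be harmless.

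\begin{proposition}\label{prop:lin}
For large $L$ and small $T$, problems \eqref{lin} have solutions that depend affinely on
$f\in\mathbb Y$. For $\|f\|_{\mathbb Y}\le1$ they satisfy, with $C$ independent of $T$,
\begin{align}
\|\vt\|_\X+\|\Pi\vt\|_\X+\|\vp^d\|_\X&\le C,\label{est1}\\
\|\vp^o\|_\X+\|\ell\zeta^o\|_\X+\|\vp-\chi\Phi\|_{L^\infty(J\times\Omega)}&\le CT^{\gamma/2}.\label{est2}
\end{align}
\end{proposition}

The proof is given in Section~\ref{sec:lin}. Since the dependence on $f$ is affine, the same bounds hold
for the Lipschitz constants, up to a factor $2$.

\begin{proof}[Proof of Theorem \ref{thm:3d}]
In the core we have $\vp=\Phi+\phi$ and $\ell\zeta=\Theta+\xi$, where $\phi=\Pi\vt+\vp^d+\vp^o$ and
$\xi=\vt+\ell\zeta^o$. Define the quadratic remainders
\begin{align*}
Q_1&=\tfrac12\hM'(\Phi+\phi)(\Theta+\xi)^2-\tfrac12\hM'(\Phi)\Theta^2-V\phi-U\xi,\\
Q_2&=\big(\hM(\Phi+\phi)-\hM(\Phi)\big)(\Theta+\xi)-U\phi,
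\end{align*}
and, on the closed unit ball of $\mathbb Y$, the map
\[
\mathfrak T(f)=\Big(V\vp^o+U\ell\zeta^o+Q_1,\ \ U\vp^o+(\hM(\Phi)-1)\ell\zeta^o+Q_2,\ \
\psi'(\vp)-\psi'(\chi\Phi)\Big).
\]
For small $T$, estimate \eqref{est2} gives $|\vp-\chi\Phi|\le\delta_0$. Hence $\hM(\vp)=1$ and
$\hM'(\vp)=0$ for $|y|\ge R/2$, and the first two components of $\mathfrak T(f)$ vanish there.

The $Q_j$ are smooth in $(y,\phi,\xi)$ and vanish to second order at $(\phi,\xi)=0$. So the difference of
two values of $Q_j$ is the difference of the arguments times a smooth function that vanishes when both
arguments do. By Moser's composition estimate and \eqref{est1}--\eqref{est2}, this factor is bounded in
$\X$. It follows from \eqref{alg} and \eqref{est2} that both $\|\mathfrak T(f)\|_{\mathbb Y}$ and the
Lipschitz constant of $\mathfrak T$ are at most $CT^{\gamma/2}$. For small $T$, Banach's theorem gives a
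fixed point $f$.

\medskip
\emph{The fixed point solves \eqref{red}.} By \eqref{profile} and \eqref{lin:i}, we have
$\pt\zeta^i=\Delta p^i$. Also $p^i=\zeta^i$ outside the core. With \eqref{lin:b} this gives
$\pt(\zeta+\eta)=\Delta p$. The equation for $f_2$ states exactly that $p=\hM(\vp)\zeta$. Next,
$\Delta_y\vp^i=\frac12\hM'(\Phi)\Theta^2+V\Pi\vt+U\vt$. So the equations for $f_1$ and $f_3$ give
\[
\mu=\big(-\Delta\vp^d+\ell^{-2}(V\vp^d+f_1)\big)
+\big(-\Delta\vp^o+\psi'(\chi\Phi)+f_3-[\Delta,\chi]\vp^i\big).
\]
Adding \eqref{lin:d} and \eqref{lin:o} yields $\pt\vp=\Delta\mu$.

\medskip
\emph{Regularity.} Let $J'=(-T,t_1)$ with $t_1<0$. By Lemmas~\ref{lem:d}--\ref{lem:b} below, $\vp$ is
bounded and lies in $L^r(J';\V^2)$, while $\zeta$ is bounded and of class $L^r(H^2)$ in the core. Hence
$\psi'(\vp)+\frac12\hM'(\vp)\zeta^2\in L^r(J';\V^2)$. Theorem~\ref{thm:dS}, applied after a cutoff in
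time, gives $\vp\in L^r_{\rm loc}(J;\V^4)\cap W^{1,r}_{\rm loc}(J;L^2)$. The same lemmas give
$p\in L^r(J';H^1)$. By Theorem~\ref{thm:H2}, $\bu$ and $\vr\,\pt\bu$ then belong to $L^r(J';\bm H^2)$, and
so $\theta\in L^r(J';H^1)$. We start the solution at a time slightly larger than $-T$ at which
$(\vp,\theta,\bu)\in H^4\times H^1\times\bm H^2$. After a shift of time, \eqref{class3d} holds.

\medskip
\emph{Asymptotics.} Lemmas~\ref{lem:d}--\ref{lem:b} show that $\vt$, $\Pi\vt$, $\vp^d$, $\vp^o$ and
$\ell\zeta^o$ tend to zero as $t\to0$, uniformly for bounded $y$. This proves \eqref{blowup}.

\medskip
\emph{Size of the data.} At $t=-T$ we have $\vp=\chi\vp^i+\text{const}$, $\theta=\chi\zeta^i$ and
$\vr\bu=\bm0$, where the constant is $O(T^{1/12})$. By \eqref{Pi}, $\|\vp(-T)\|_1\to0$ as $T\to0$ for
fixed $d$. Lemma~\ref{lem:i} gives $|\zeta^i|\le C/|x|$ on $\Omega$ with $C$ independent of $d$, so
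$\|\theta(-T)\|\le Cd^{1/2}$. For $\vr=0$ we also have $\|\bu\|_{H^1}\le C\|\theta\|$. Since
$(\vp,\theta,\vr\bu)$ is continuous on $[-T,0)$ with values in $H^1\times L^2\times\bm H^1$, we obtain
arbitrarily small data by choosing first $d$, then $T$, and then the starting time.
\end{proof}

\section{The linear problems}\label{sec:lin}

We treat the four equations \eqref{lin} in turn, always for $\|f\|_{\mathbb Y}\le1$. By scaling, a
function $w$ of $x$ satisfies
\begin{equation}\label{scale}
\|w\|_{H^2(B_R)}\le C\Big(\sup_{|y|<R}|w|+\ell^{1/2}\|\nabla_x^2w\|_{L^2(|x|<R\ell)}\Big).
\end{equation}
We abbreviate $[w]_{\beta,s}=(\int_{-\log T}^\infty\ell^{-\beta r}\|w\|_s^r\,d\tau)^{1/r}$ and note that
$dt=\ell^2d\tau$.

\begin{lemma}\label{lem:d}
For large $L$ and small $T$, the solution of \eqref{lin:d} with $\vp^d(-T)=0$ lies in
$\mathbb E^2_r(-T,t)$ for all $t<0$. With $C$ independent of $T$ and $d$, it satisfies
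\[
\|\vp^d\|_\X+\|\ell^{-2}\vp^d\|_{L^r(J;\V^{-2})}
+\sup_J\ell^{-\gamma}\|\vp^d\|_{L^\infty(\Omega)}\le C.
\]
\end{lemma}

\begin{proof}
All functions in this proof are considered in the subspaces of mean value zero. Let
\[
\mathfrak a_t(v,w)=\int_\Omega\nabla v\cdot\nabla w+\ell^{-2}V(x/\ell)\,vw.
\]
The $L^{3/2}$-norms of $\ell^{-2}V(x/\ell)$ and of its derivative with respect to $\tau$ do not depend on
$t$. So $\mathfrak a_t$ is bounded on $\V^1$ and Lipschitz continuous in $\tau$, uniformly in $t$. Take
logarithmic cutoffs $\chi_\ell\in C_c^\infty(\Omega;[0,1])$ that equal $1$ in the core and satisfy
$\|\nabla\chi_\ell\|_{L^3}\to0$ as $\ell\to0$. By \eqref{coerc} and Sobolev's inequality,
\[
\int_\Omega\ell^{-2}Vv^2\ge-(1-c_0)\|\nabla(\chi_\ell v)\|^2\ge-(1-c_0)(1+o(1))\|\nabla v\|^2.
\]
Thus $\mathfrak a_t$ is uniformly coercive for small $T$. The operator associated with $\mathfrak a_t$ and
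the pivot space $\V^{-1}$ is $A(t)=-\Delta(-\Delta+\ell^{-2}V)\colon\V^1\to\V^{-3}$. It is self-adjoint and
positive in $\V^{-3}$ for the norm dual to $\mathfrak a_t$, and these norms are uniformly equivalent.

\emph{Claim.} If $|\beta|\le1$ and $L$ is large, the solution of $\pt w+L\ell^{-2}w+A(t)w=g$, $w(-T)=0$,
satisfies
\begin{equation}\label{damped}
[\pt w]_{\beta,-3}+L[\ell^{-2}w]_{\beta,-3}+[w]_{\beta,1}\le C[g]_{\beta,-3}.
\end{equation}

Since $A$ is continuous in $t$, the solution exists in $\mathbb E^1_r(-T,t_1)$ for every $t_1<0$
\cite{ACFP}. Take a partition of unity $(\rho_j)$ in the variable $\tau$ with supports of length
$\epsilon$, overlap at most two, and $|\pt\rho_j|\le C\epsilon^{-1}\ell^{-2}$. Pick
$t_j\in\operatorname{supp}\rho_j$. Apply Theorem~\ref{thm:dS} on $(-T,t_1)$ to $\rho_jw$ and the
self-adjoint operator $A(t_j)+L|t_j|^{-1}$. This bounds the $L^r(dt)$-norm of
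\[
\|\pt(\rho_jw)\|_{-3}+L\ell^{-2}\|\rho_jw\|_{-3}+\|\rho_jw\|_1
\]
by $C$ times the $L^r(dt)$-norm, over $\operatorname{supp}\rho_j$, of
\[
\|g\|_{-3}+\epsilon\big(\|w\|_1+L\ell^{-2}\|w\|_{-3}\big)+\epsilon^{-1}\ell^{-2}\|w\|_{-3}.
\]
Here $C$ is independent of $j$, $\epsilon$, $L$ and $t_1$. Multiply by $|t_j|^{-\beta/2-1/r}$ and sum the
$r$-th powers. Choosing first $\epsilon$ small and then $L$ large absorbs the error terms. Letting
$t_1\to0$ proves the claim.

We have $\|\Delta(\ell^{-2}f_1)\|_{-3}\le C\|\ell^{-2}f_1\|_{L^{6/5}(\Omega)}\le
C\ell^{1/2}\|f_1\|_{L^2(B_R)}$. So \eqref{damped} gives
\begin{equation}\label{low}
[\vp^d]_{2\gamma+1/2,1}+[\ell^{-2}\vp^d]_{2\gamma+1/2,-3}\le C.
\end{equation}
Next,
\[
\|\ell^{-2}(V\vp^d+f_1)\|\le C\big(\ell^{-1}\|\vp^d\|_{L^6}+\ell^{-1/2}\|f_1\|_{L^2(B_R)}\big).
\]
We treat this term as given and apply \eqref{damped} with $V=0$ to $(-\Delta)^{1/2}\vp^d$. This yields
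\begin{equation}\label{high}
[\vp^d]_{2\gamma-1/2,2}+[\pt\vp^d]_{2\gamma-1/2,-2}\le C.
\end{equation}
Interpolation gives
$\|\ell^{-2}\vp^d\|_{-2}\le\ell^{-1/2}\|\ell^{-2}\vp^d\|_{-3}^{3/4}\|\vp^d\|_1^{1/4}$. So \eqref{low}
implies $[\ell^{-2}\vp^d]_{2\gamma,-2}\le C$, and in particular the bound in $L^r(J;\V^{-2})$. By Agmon's
inequality $\|w\|_{L^\infty}^2\le C\|w\|_1\|w\|_{H^2}$ together with \eqref{low} and \eqref{high}, the
function $\ell^{-2\gamma}\|\vp^d\|_{L^\infty}$ is bounded in $L^r(d\tau)$. With \eqref{scale} and
\eqref{high}, this bounds the integral part of $\|\vp^d\|_\X$.

It remains to bound the supremum. By \eqref{high} and \eqref{emb}, the $C^{1/12}$-norm of $\vp^d$ on
$(-T,t/2)\times\Omega$ is at most $C\ell^{-1}$, where $\ell=\ell(t)$. Averaging over $(t,t+h)$ with
$h=\ell^{24}$ gives
\[
\|\vp^d(t)\|_{L^\infty}\le Ch^{1/12}\ell^{-1}+Ch^{-1/r}\ell^{2\gamma}\le C\ell^\gamma,
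\]
because $r\ge24/\gamma$.
\end{proof}

\begin{lemma}\label{lem:i}
Extend $\vp^d$ by zero to $t\le-T$. Then \eqref{lin:i} has a solution, linear in $f$, with
\[
\|e^{\gamma\tau}\vt\|_{L^r(\R;H^2(B_R))}+\|e^{\gamma\tau}\partial_\tau\vt\|_{L^r(\R;L^2(B_R))}\le C,
\qquad|\vt|\le C\ell^{2\gamma}(1+|y|)^{2\gamma-1},
\]
where $C$ is independent of $T$ and $d$. Moreover, $[\Delta,\chi]\zeta^i$ is bounded on $J\times\Omega$,
uniformly in $T$.
\end{lemma}

\begin{proof}
Note that $e^{\gamma\tau}=\ell^{-2\gamma}$. By Lemma~\ref{lem:d}, $e^{\gamma\tau}$ times the right-hand side
of \eqref{lin:i} is bounded in $L^r(\R;L^2_\rho)$. By the choice of $\gamma$, the operators
$z(z-\mathcal L)^{-1}$ are uniformly bounded on the line $\operatorname{Re}z=-\gamma$. Mikhlin's theorem for
Hilbert space valued functions gives a solution with
$e^{\gamma\tau}\vt\in L^r(\R;D(\mathcal L))\cap W^{1,r}(\R;L^2_\rho)$. Since
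$D(\mathcal L)\subset H^2_{\rm loc}$, the first estimate follows. As $r>4$, we also obtain
$\|\vt\|_{L^2_\rho}+\|\vt\|_{L^\infty(B_R)}\le Ce^{-\gamma\tau}$ for all $\tau\in\R$.

For $|y|>R$ the equation is $\partial_\tau\vt=\Delta\vt-\frac12y\cdot\nabla\vt-\frac12\vt$, and
$e^{-\gamma\tau}|y|^{2\gamma-1}$ is a supersolution. For a suitable $C_1$, the functions
$w=(\pm\vt-C_1e^{-\gamma\tau}|y|^{2\gamma-1})_+$ vanish on $|y|=R$. Testing with $\rho w$ over $|y|>R$ gives
$\frac d{d\tau}\|w\|_{L^2_\rho}^2\le-\|w\|_{L^2_\rho}^2$. Hence
$\|w(\tau)\|_{L^2_\rho}\le Ce^{-(\tau-\tau')/2}e^{-\gamma\tau'}$ for $\tau'<\tau$. Letting
$\tau'\to-\infty$ shows that $w=0$, which proves the pointwise bound.

In particular, $|\zeta^i|\le C(|x|^{-1}+|x|^{2\gamma-1})$ for all $t<0$. The function $\zeta^i$ solves the
heat equation in $\{|x|>R\ell\}$. Interior estimates therefore bound $\zeta^i$ and $\nabla\zeta^i$ on
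$J\times\{d\le|x|\le2d\}$.
\end{proof}

\begin{lemma}\label{lem:o}
Equation \eqref{lin:o} has a solution that is affine in $f$, equals a constant at $t=-T$, and satisfies
$\vp^o(0,0)=0$ and
\[
\|\vp^o\|_{L^r(J;\V^2)}+\|\vp^o\|_{C^{1/12}(\overline J\times\overline\Omega)}\le C,\qquad
\|\vp^o\|_{L^\infty(J\times\Omega)}\le CT^{1/12}.
\]
\end{lemma}

\begin{proof}
By \eqref{Pi} and Lemma~\ref{lem:d}, all terms on the right of \eqref{lin:o} except $\chi\,\pt\vp^i$ are
bounded in $L^r(J;\V^{-2})$. We have
$\pt\vp^i=\ell^{-2}(\Pi\partial_\tau\vt+\frac12y\cdot\nabla_y\vp^i)$. By \eqref{Pi}, the bracket decays like
$1/|y|$, and so
\[
\|\chi\,\pt\vp^i\|\le C|t|^{-1/2}\big(1+\|\vt\|_{L^2(B_R)}+\|\partial_\tau\vt\|_{L^2(B_R)}\big).
\]
By Lemma~\ref{lem:i} and H\"older's inequality in $\tau$, this is bounded in $L^{\bar r}(J,dt)$, where
$\bar r<2$ is the exponent in \eqref{emb}. By Theorem~\ref{thm:dS}, the solution with initial value zero is
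bounded in $\mathbb E^2_r(J)+\mathbb E^4_{\bar r}(J)$. So \eqref{emb} gives the first estimate, and it also
shows that this solution is $O(T^{1/12})$. Constants solve the homogeneous equation, so we may subtract
the value at $(0,0)$.
\end{proof}

\begin{lemma}\label{lem:b}
Equation \eqref{lin:b}, coupled with the momentum balance, has a solution that is affine in $f$, with
$\zeta^o+\eta=0$ and $\vr\bu=\bm0$ at $t=-T$. It satisfies $\zeta^o+\eta\in C(\overline J;L^2)$ and
\[
\|\zeta^o\|_{L^r(J;H^1)}+\|\zeta^o\|_{L^\infty(J\times B_{d/2})}+\|\zeta^o\|_{L^r(J;H^2(B_{d/2}))}\le C.
\]
\end{lemma}

\begin{proof}
Write $\pi=\chi p^i$ and $h=[\Delta,\chi]\zeta^i$. By Lemmas~\ref{lem:d} and~\ref{lem:i}, we have
$|\pi|\le C/|x|$ and $|h|\le C$. So both are bounded in $L^\infty(J;L^2)$.

\emph{The case $\vr=1$.} Here $a=0$ and $\pt\zeta^o-\Delta\zeta^o=h-\alpha\dv\pt\bu$. The momentum balance
expresses $\pt\bu\in\HD$ as a bounded linear function of $(\bu,\zeta^o+\pi)\in\HD\times L^2$. So the system
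for $(\zeta^o,\bu)$ is a bounded perturbation of the heat equation. Its solution with initial value zero is
bounded in $C(\overline J;L^2\times\HD)$. Then $\pt\zeta^o-\Delta\zeta^o$ is bounded in $L^\infty(J;L^2)$.
Theorem~\ref{thm:dS} bounds $\zeta^o$ in $L^r(J;\V^2)\cap W^{1,r}(J;L^2)$, and hence in
$L^\infty(J\times\Omega)$.

\emph{The case $\vr=0$.} The momentum balance determines $\bu$ from $p$, and we write $\eta=\mathcal Hp$.
Taking its divergence gives $(2c_1+c_2)\Delta(\dv\bu)=\alpha\Delta p$. By the definition of $a$, the function
$\mathcal Hp$ is therefore harmonic. The operator $\mathcal B=I+\mathcal H$ is bounded and self-adjoint on
$L^2$, and $\mathcal B\ge1-a>0$. Inverting it amounts to solving an elliptic system with the tensor
$\C+\frac{\alpha^2}{1-a}\bm I\otimes\bm I$. So by Theorem~\ref{thm:H2} it is an automorphism of $H^1$; compare
\cite[Corollary~4.2]{AH}. Moreover, $\|\mathcal H\pi\|_1\le C\|\pi\|$. In the interior this holds because
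$\mathcal H\pi$ is harmonic. Near $\partial\Omega$ it follows by localizing Theorem~\ref{thm:H2}, because $\pi$
vanishes there.

Put $w=\zeta^o+\mathcal B^{-1}\mathcal H\pi$, so that $\zeta^o+\eta=\mathcal Bw$. Equation \eqref{lin:b} becomes
\[
\mathcal B\,\pt w-\Delta w=h-\Delta\mathcal B^{-1}\mathcal H\pi,
\]
with a right-hand side that is bounded in $L^\infty(J;\V^{-1})$. For the scalar product
$(\mathcal B\,\cdot,\cdot)$, the operator $-\mathcal B^{-1}\Delta$ is self-adjoint and nonnegative with form
domain $H^1$. We apply Theorem~\ref{thm:dS} in the dual of the form domain. The solution with $w(-T)=0$ is
bounded in $L^r(J;H^1)\cap C(\overline J;L^2)$. Hence $\zeta^o$ is bounded in $L^r(J;H^1)$, and both
$\zeta^o$ and $\eta$ are bounded in $L^\infty(J;L^2)$. In $B_d$ we have $h=0$ and $\Delta\eta=0$. So
$\zeta^o+\eta$ solves the heat equation there, with initial value zero. Interior estimates bound both
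$\zeta^o+\eta$ and $\eta$ in $L^\infty(J;C^2(\overline{B_{d/2}}))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Estimate \eqref{est1} follows from Lemmas~\ref{lem:d} and~\ref{lem:i} and from \eqref{Pi}. Let
$w\in\{\vp^o,\ell\zeta^o\}$. By Lemmas~\ref{lem:o} and~\ref{lem:b}, $w$ is bounded in $L^r(J;H^2(B_{d/2}))$,
and $|w|\le C\ell^{1/12}$ in the core. For $\vp^o$, the last bound uses the normalization $\vp^o(0,0)=0$.
Since $\frac1{12}\ge3\gamma$ and $\frac12-\frac2r\ge3\gamma$, estimate \eqref{scale} gives
$\|w\|_\X\le CT^{\gamma/2}$. Finally, each term in $\vp-\chi\Phi=\chi\Pi\vt+\vp^d+\vp^o$ is bounded by
$CT^{\gamma/2}$ on $J\times\Omega$.
\end{proof}

\appendix
\section{Construction of the profile}\label{sec:profile}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
We prescribe $\Theta$ and compute $\Phi$ and $\hM$ from it. Write $s=|y|$. For small $\epsilon>0$, let
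$s_1=1+\epsilon$ and $s_2=1+2\epsilon$. Choose a smooth function $h$ on $[0,\infty)$ such that
\begin{itemize}
\item $h(s)=s$ on $[0,1]$, and $h$ is concave and nondecreasing on $[0,s_1]$;
\item $h$ is nonincreasing on $[s_1,\infty)$, and $h=\frac14$ on $[s_2,\infty)$.
\end{itemize}
Define $Q$ and $K$ by $Q(0)=K(0)=0$ and
\[
Q'(s)=-\tfrac12\int_s^\infty\sigma h'(\sigma)\,d\sigma,\qquad K'=s^2h^2(Q/h)'=s^2(Q'h-Qh').
\]
Then $Q''=\frac12sh'$ and $Q'(0)=\frac12\int_0^\infty(h-\frac14)\ge\frac18$. The function $Q'$ increases on
$[0,s_1]$ and then decreases to zero. So $Q'\ge0$ everywhere and $Q\ge\frac18$ on $[1,\infty)$. On $[0,s_1]$,
$Q$ is convex and $h$ is concave, and both vanish at $0$. Hence $Q'\ge Q/s$ and $h'\le h/s$ there, which gives
$K'\ge0$. On $[s_1,\infty)$ we have $K'\ge Q|h'|$. Both $Q$ and $K$ are constant on $[s_2,\infty)$. On
$[0,1]$ we have $Q/h=Q'(0)+s^2/12$ and $K=s^6/36$.

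\medskip
\emph{The equations.} Set
\[
\Theta=h/s,\qquad\Phi(s)=-\int_s^\infty\sigma^{-2}K(\sigma)^{1/2}\,d\sigma,\qquad\hM(\Phi(s))=Q(s)/h(s).
\]
On $[0,1]$ we have $\Theta=1$ and $\Phi=\Phi(0)+s^2/12$, so both functions are smooth on $\R^3$. For
$s\ge s_2$ they are multiples of $1/s$. Since $\Phi'>0$ for $s>0$, the function $\hM$ is well defined, smooth
and nondecreasing on $[\Phi(0),0)$. It is affine near the left endpoint and constant near the right one. We
extend it to a smooth, positive, nondecreasing function that is constant near $-\infty$ and on $[0,\infty)$.

The second equation in \eqref{profile} is $Q''=\frac12sh'$. The first is
$(s^2\Phi')'=\frac12\hM'(\Phi)h^2$. After multiplication by $2s^2\Phi'=2K^{1/2}$, it becomes the definition
of $K'$.

\medskip
\emph{Coercivity.} Let $w$ be the radial solution of $\Delta w=Vw$ with $w(0)=1$. Since $V=0$ on $[0,1]$, we
have $w=1$ there. We show that $w$ lies between two positive constants if $\epsilon$ is small. Applying
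$s\partial_s+2$ to the first equation in \eqref{profile}, we find that $v=s\Phi'=K^{1/2}/s>0$ satisfies
$\Delta v=Vv+\hM'(\Phi)\Theta h'$. Therefore $z=w/v$ solves
\[
(Kz')'=s^2(v\Delta w-w\Delta v)=-K'\frac{h'}h\,z,\qquad z(1)=6,\qquad(Kz')(1)=-\tfrac13.
\]
On $[1,\infty)$ we have $K\ge\frac1{36}$. On $[1,s_1]$ we have $0\le K'h'/h\le s^2Q'h'\le C$, uniformly in
$\epsilon$. So for small $\epsilon$ we have $z\ge5$ and $Kz'\ge-1$ on $[1,s_1]$.

On $[s_1,s_2]$ we have $-K'h'/h\ge Q(h')^2/h\ge(h')^2/16$. As long as $z>0$, the function $Kz'$ is therefore
nondecreasing, and $z'\ge-36$. For $\epsilon\le\frac19$ it follows that $z\ge1$ on $[s_1,s_2]$. Since $h$
drops by at least $\frac34$ on this interval, the Cauchy--Schwarz inequality gives
\[
(Kz')(s_2)\ge-1+\frac1{16}\int_{s_1}^{s_2}(h')^2\ge-1+\frac9{256\,\epsilon}>0
\]
for small $\epsilon$. On $[s_2,\infty)$, $z$ is thus affine with positive slope. So $w=zK^{1/2}/s$ is
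positive and has a positive limit at infinity, as claimed.

For $\phi\in C_c^\infty(\R^3)$, integration by parts and Sobolev's inequality now give
\[
\int|\nabla\phi|^2+V\phi^2=\int w^2|\nabla(\phi/w)|^2\ge c\|\phi\|_{L^6}^2\ge c'\int|V|\phi^2.
\]
This implies \eqref{coerc} with $c_0=c'/(1+c')$.

\medskip
\emph{Normalization.} For $k>0$, replace $(\Phi,\Theta,\hM)$ by
$(\Phi(k\,\cdot),k^2\Theta(k\,\cdot),k^{-2}\hM)$. This preserves \eqref{profile}. It replaces $V$ by
$k^2V(k\,\cdot)$ and so also preserves \eqref{coerc}. Choosing $k^2=\max\hM$ completes the proof.
\end{proof}

\end{document}
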